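\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{prob}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{A short solution of the directed Oberwolfach problem\\ with two cycles of equal odd length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We give a short proof of Lacaze-Masmonteil's theorem that, for every odd $m\geqslant 5$, the complete symmetric digraph $K^*_{2m}$ has a resolvable decomposition into directed $m$-cycles. A single construction covers all odd $m\geqslant 7$. Its ingredients are Walecki's zigzag path, an idempotent Latin square, and two factors that are written down explicitly. The case $m=5$ is covered by a known example.

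\section{Introduction}

This paper concerns the directed Oberwolfach problem with two tables of the same odd size. In that problem, a group of people dines repeatedly at a fixed set of round tables, and each person must have each of the others as right-hand neighbour on exactly one occasion. For $\alpha$ tables of size $m$, the question takes the following form.

\begin{prob}\label{prob}
For which integers $\alpha\geqslant 1$ and $m\geqslant 2$ does $K^*_{\alpha m}$ have a resolvable decomposition into directed $m$-cycles?
\end{prob}

The case $m=3$ is due to Bermond, Germa, and Sotteau \cite{BerGerSot}, the case $m=4$ to Bennett and Zhang \cite{BenZha} and Adams and Bryant \cite{AdaBry}, and the case of one table of even size to Tillson \cite{Til}. For $m\geqslant 5$, Burgess and \v{S}ajna \cite{BurSaj} dealt with all cases in which $m$ is even or $\alpha$ is odd, and reduced the rest to $\alpha=2$. Burgess, Franceti\'{c}, and \v{S}ajna \cite{BurFraSaj} then used a computer to treat $\alpha=2$ for odd $m$ with $5\leqslant m\leqslant 49$. The general case was obtained by Lacaze-Masmonteil, and it is her theorem that we reprove.

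\begin{theorem}[\cite{Lac}]\label{thm:main}
For every odd integer $m\geqslant 5$, the digraph $K^*_{2m}$ has a resolvable decomposition into directed $m$-cycles.
\end{theorem}

Together with the earlier results, Theorem \ref{thm:main} shows that the only exceptions in Problem \ref{prob} are $(\alpha,m)=(1,4)$, $(1,6)$, and $(2,3)$. It is also part of the solution for two tables of arbitrary sizes \cite{HorLac,KadSaj}.

The only previous proof of Theorem \ref{thm:main} known to us is the one in \cite{Lac}. It splits $K^*_{2m}$ into wreath products of three kinds and factorizes each kind separately. The hardest of these takes a list of 32 dipaths for each of four residue classes modulo 12. That proof also relies on Hamiltonian decomposition theorems of Bermond, Favaron, and Mah\'{e}o \cite{BerFavMah} and of Ng \cite{Ng}, on a separate reduction for multiples of 3, and on \cite{BurFraSaj} for $m\in\{5,7,9,11\}$. Our proof uses none of these, apart from the example for $m=5$, which we reproduce.

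The idea is to set two vertices aside and to split the others into four classes of equal size. Apart from one long directed cycle, the arcs among these classes fall into dipaths that each cover two classes. We close every dipath into an $m$-cycle through one of the two reserved vertices, and pair the cycles into factors. The long cycle and a directed 2-cycle remain, and we absorb them by trading arcs with one factor.

The closest earlier approach is that of \cite{BurFraSaj}. There too, arcs inside and between two halves of the vertex set are handled separately, and leftover arcs between the halves are recombined with arcs inside them. Closing paths through an extra vertex is a standard device that goes back to Walecki (see \cite{Als}), and both lemmas of Section 3 are classical constructions. What we add is the four-class arrangement, the rule that assigns a reserved vertex to each dipath, and the final trade.

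Section 2 fixes terminology. Section 3 contains the two decompositions into dipaths, and Section 4 contains the trade. In Section 5, we assemble them to prove Theorem \ref{thm:main}.

\section{Preliminaries}

Our digraphs have no loops and no parallel arcs. We write $K^*(U)$ for the digraph on a set $U$ in which every ordered pair of distinct vertices is an arc, and $K^*_n$ for such a digraph of order $n$. For disjoint sets $U$ and $W$, the digraph $K^*(U,W)$ consists of all arcs from $U$ to $W$ and all arcs from $W$ to $U$.

The dipath that visits $v_1,\ldots,v_r$ in this order is written $\langle v_1,\ldots,v_r\rangle$. Its \emph{source} is $v_1$ and its \emph{terminal} is $v_r$. Adding the arc from $v_r$ to $v_1$ gives the directed cycle $(v_1,\ldots,v_r)$. Inside either kind of bracket, the name of a dipath or sequence stands for its list of vertices. Thus $(z,P)$ is the directed cycle obtained by closing the dipath $P$ through a new vertex $z$.

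\begin{definition}
A \emph{decomposition} of a digraph $G$ is a collection of subdigraphs $H_1,\ldots,H_r$ such that each arc of $G$ lies in exactly one of them. In this case we write $G=H_1\oplus\cdots\oplus H_r$.
\end{definition}

\begin{definition}
A \emph{$\vec{C}_m$-factor} of $G$ is a union of vertex-disjoint directed $m$-cycles of $G$ that covers every vertex. A decomposition of $G$ into such factors is a \emph{$\vec{C}_m$-factorization}, or a \emph{resolvable decomposition into directed $m$-cycles}.
\end{definition}

\section{Decomposition of $K^*(U)$ and $K^*(U,W)$ into dipaths}

The first lemma is Walecki's construction, stated so as to keep track of the ends of the dipaths.

\begin{lemma}\label{lem:wal}
Let $P=\langle w_1,\ldots,w_n\rangle$ be a dipath with vertex set $U$, where $n$ is even. Then $K^*(U)$ has a decomposition into $n$ spanning dipaths, one from $w_j$ to $w_{n+1-j}$ for each $j$, such that the dipath from $w_1$ to $w_n$ is $P$.
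\end{lemma}

\begin{proof}
Let $n=2k$, and identify $U$ with $\ZZ_n$ in such a way that
\[
P=\langle 0,\,1,\,-1,\,2,\,-2,\,\ldots,\,k-1,\,-(k-1),\,k\rangle .
\]
Then $w_{n+1-j}=w_j+k$ for all $j$. The arcs of $P$ have differences $1,-2,3,-4,\ldots,n-1$, which are the non-zero elements of $\ZZ_n$, each occurring once. Hence the translates $P+i$, for $i\in\ZZ_n$, decompose $K^*(U)$. The translate $P+i$ runs from $i$ to $i+k$.
\end{proof}

For the second lemma, recall that a Latin square $L$ is \emph{idempotent} if $L(i,i)=i$ for all $i$. Such a square exists for every order $k\geqslant 3$. For odd $k$, take $L(i,j)=2i-j$ over $\ZZ_k$. For even $k$, start with this square of order $k-1$, whose cells $(i,i+1)$ contain distinct symbols and avoid the diagonal. Add a row, a column, and a symbol, all named $*$. Copy the entry of each cell $(i,i+1)$ to the cells $(i,*)$ and $(*,i+1)$, and then write $*$ in each cell $(i,i+1)$ and in $(*,*)$.

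\begin{lemma}\label{lem:lat}
Let $U=\{a_1,\ldots,a_k\}$ and $W=\{b_1,\ldots,b_k\}$ be disjoint sets of size $k\geqslant 3$. Delete from $K^*(U,W)$ the arc from $a_i$ to $b_i$ for each $i$. The resulting digraph has a decomposition into $k$ spanning dipaths, one from $b_i$ to $a_i$ for each $i$.
\end{lemma}

\begin{proof}
Take an idempotent Latin square $L$ on $\{1,\ldots,k\}$, and let
\[
H_i=(a_1,\,b_{L(i,1)},\,a_2,\,b_{L(i,2)},\,\ldots,\,a_k,\,b_{L(i,k)}).
\]
Each row of $L$ is a permutation, so each $H_i$ is a spanning directed cycle. Each column of $L$ is a permutation, so every arc leaving or entering a vertex of $U$ lies in exactly one $H_i$. Finally, since $L(i,i)=i$, the arc from $a_i$ to $b_i$ lies in $H_i$, and deleting it leaves a spanning dipath from $b_i$ to $a_i$.
\end{proof}

\section{Decomposition of the digraph $D_{2m}$}

In this section, we factorize a spanning subdigraph of $K^*_{2m}$ in which all in-degrees and out-degrees are 2.

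\begin{notation}\label{not}
Let $m=2k+1\geqslant 7$ and $n=2k$. We take the vertex set of $K^*_{2m}$ to be $\ZZ_{2n}\cup\{\infty_+,\infty_-\}$. Let $A$ and $B$ be the following sequences of $n-4$ consecutive elements of $\ZZ_{2n}$:
\[
A:\ 1-n,\ 2-n,\ \ldots,\ -4; \qquad\qquad B:\ 4,\ 5,\ \ldots,\ n-1.
\]
Let $A_0$ and $B_0$ be their subsequences of even terms, and let $A_1$ and $B_1$ be their subsequences of odd terms. All four are non-empty. Define
\begin{align*}
M&=(n,\,A,\,-3,\,-2,\,-1,\,0,\,1,\,2,\,3,\,B),\\
P_2&=\langle 2,\,A_0,\,0,\,n,\,B_0,\,-2\rangle,\\
P_3&=\langle 3,\,A_1,\,-1,\,1,\,B_1,\,-3\rangle .
\end{align*}
Thus $M$ consists of all arcs from $t-1$ to $t$ with $t\in\ZZ_{2n}$. The dipath $P_2$ covers the even vertices, and $P_3$ covers the odd vertices. Lastly, let
\[
D_{2m}=M\oplus(\infty_-,P_2)\oplus(\infty_+,P_3)\oplus(\infty_-,\infty_+).
\]
\end{notation}

\begin{prop}\label{prop}
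For every odd $m\geqslant 7$, the digraph $D_{2m}$ has a $\vec{C}_m$-factorization.
\end{prop}

\begin{proof}
Let
\begin{align*}
F_1&=(A_1,\,-1,\,1,\,2,\,A_0,\,0,\,n)\ \cup\ (\infty_-,\,\infty_+,\,3,\,B,\,-3,\,-2),\\
F_2&=(A,\,-3,\,\infty_+,\,\infty_-,\,2,\,3)\ \cup\ (-2,\,-1,\,0,\,1,\,B_1,\,n,\,B_0).
\end{align*}
Each of these four cycles consists of five vertices together with all of $A$ or all of $B$, so it has length $n+1=m$. Each line lists every vertex once. Hence $F_1$ and $F_2$ are $\vec{C}_m$-factors.

The arcs of $D_{2m}$ that join consecutive terms of $B$, $A_0$, or $A_1$ lie in $F_1$. Those that join consecutive terms of $A$, $B_0$, or $B_1$ lie in $F_2$. The remaining arcs are displayed below, with $\to$ marking an arc of $F_1$ and $\Rightarrow$ an arc of $F_2$. In reading them off, note that $A$ and $A_1$ have the same first term, and that $B$ and $B_1$ have the same last term.
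\begin{gather*}
n\to A\Rightarrow -3\to -2\Rightarrow -1\Rightarrow 0\Rightarrow 1\to 2\Rightarrow 3\to B\Rightarrow n,\\
\infty_-\Rightarrow 2\to A_0\to 0\to n\Rightarrow B_0\Rightarrow -2\to\infty_-,\\
\infty_+\to 3\Rightarrow A_1\to -1\to 1\Rightarrow B_1\to -3\Rightarrow\infty_+,\\
\infty_-\to\infty_+\Rightarrow\infty_- .
\end{gather*}
So $F_1$ and $F_2$, which have $2m$ arcs each, cover all $4m$ arcs of $D_{2m}$. Therefore $D_{2m}=F_1\oplus F_2$.
\end{proof}

\section{Proof of the main result}

We now combine Lemmas \ref{lem:wal} and \ref{lem:lat} with Proposition \ref{prop}.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} \emph{For every odd integer $m\geqslant 5$, the digraph $K^*_{2m}$ has a $\vec{C}_m$-factorization.}

\begin{proof}
For $m=5$, the following nine factors on the vertex set $\{0,1,\ldots,9\}$, found by Burgess, Franceti\'{c}, and \v{S}ajna \cite{BurFraSaj}, use each arc once (commas are omitted):
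\[
\begin{array}{lll}
(01234)\cup(56789),\quad&(02135)\cup(46879),\quad&(03142)\cup(57698),\\
(04158)\cup(26397),&(05283)\cup(17496),&(06259)\cup(18437),\\
(07386)\cup(19245),&(08291)\cup(36475),&(09327)\cup(16548).
\end{array}
\]

Now let $m\geqslant 7$, and adopt Notation \ref{not}, so that $k\geqslant 3$. For $r\in\ZZ_4$, let $V_r$ be the set of the $k$ elements of $\ZZ_{2n}=\ZZ_{4k}$ that are congruent to $r$ modulo 4. Let $X=V_0\cup V_2$ and $Y=V_1\cup V_3$. Then
\[
K^*(\ZZ_{2n})=K^*(X)\oplus K^*(Y)\oplus\bigoplus_{r\in\ZZ_4}K^*(V_{r-1},V_r).
\]

\medskip
\noindent{\bf Step 1: the dipaths.} Put $\overline{0}=n$, $\overline{n}=0$, and $\overline{t}=-t$ for every other $t\in\ZZ_{2n}$. In each of $P_2$ and $P_3$, if the $j$th vertex is $t$, then the $j$th vertex from the end is $\overline{t}$. By Lemma \ref{lem:wal}, applied to $P_2$ and to $P_3$, these two dipaths extend to a decomposition $\{P_t: t\in\ZZ_{2n}\}$ of $K^*(X)\oplus K^*(Y)$ in which
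\begin{center}
$P_t$ runs from $t$ to $\overline{t}$, and its vertex set is whichever of $X$ and $Y$ contains $t$.
\end{center}
Next, apply Lemma \ref{lem:lat} to each $K^*(V_{r-1},V_r)$, with $V_r=\{b_1,\ldots,b_k\}$ and $a_i=b_i-1$. The deleted arcs are exactly the arcs of $M$. The other arcs between $X$ and $Y$ are decomposed into dipaths $\{Q_t: t\in\ZZ_{2n}\}$ in which
\begin{center}
$Q_t$ runs from $t$ to $t-1$, and its vertex set is $V_{r-1}\cup V_r$, where $t\in V_r$.
\end{center}
Thus $M$ and the dipaths $P_t$ and $Q_t$ decompose $K^*(\ZZ_{2n})$. Each of these dipaths has $n=m-1$ vertices.

\medskip
\noindent{\bf Step 2: closing the dipaths.} Let
\[
I=\{3,4,\ldots,k+2\}\cup\{-2,-3,\ldots,-k-1\}.
\]
Since $k+2\leqslant n-1$, the set $I$ has $2k$ elements and contains none of $0$, $1$, $2$, $n$, and $n+1$. The map $t\mapsto 1-t$ preserves $I$ and interchanges $X$ and $Y$, so
\begin{equation}\label{eq:bal}
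|I\cap X|=|I\cap Y|=k.
\end{equation}
Give each $t\in\ZZ_{2n}$ the sign $\eps(t)=+$ if $t\in I$, and $\eps(t)=-$ otherwise. Then
\begin{equation}\label{eq:sym}
\eps(\overline{t})=\eps(t+1)\qquad\text{for all } t\in\ZZ_{2n}.
\end{equation}
Indeed, for $t\in\{0,n\}$ both sides are $-$, and for every other $t$ we have $\overline{t}=1-(t+1)$. Define directed $m$-cycles
\[
\widehat{P}_t=(\infty_{\eps(t)},P_t)\qquad\text{and}\qquad \widehat{Q}_t=(\infty_{-\eps(t)},Q_t).
\]
A vertex $t\in\ZZ_{2n}$ is the source of exactly two of our dipaths, $P_t$ and $Q_t$, and these are closed through different vertices. It is the terminal of exactly two, $P_{\overline{t}}$ and $Q_{t+1}$, and by \eqref{eq:sym} these are also closed through different vertices. Hence each of the four arcs between $t$ and $\{\infty_+,\infty_-\}$ is used exactly once, and
\begin{equation}\label{eq:dec}
K^*_{2m}=M\oplus(\infty_-,\infty_+)\oplus\bigoplus_{t\in\ZZ_{2n}}\big(\widehat{P}_t\oplus\widehat{Q}_t\big).
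\end{equation}

\medskip
\noindent{\bf Step 3: pairing the cycles.} Let $(U,W)$ be any of $(X,Y)$, $(V_0,V_2)$, and $(V_1,V_3)$. Then $|U|=|W|$, and by \eqref{eq:bal} exactly half of the elements of $U\cup W$ lie in $I$. Consequently $|U\cap I|=|W\setminus I|$ and $|U\setminus I|=|W\cap I|$. We can therefore match $U$ with $W$ so that matched elements have opposite signs. Since $\eps(2)=-$ and $\eps(3)=+$, we may do this for $(X,Y)$ so that $2$ is matched with $3$.

If $s\in X$ is matched with $t\in Y$, then $\widehat{P}_s\cup\widehat{P}_t$ is a $\vec{C}_m$-factor. Likewise, for $r\in\{0,1\}$, if $s\in V_r$ is matched with $t\in V_{r+2}$, then $Q_s$ covers $V_{r-1}\cup V_r$ and $Q_t$ covers the other two classes, so $\widehat{Q}_s\cup\widehat{Q}_t$ is a $\vec{C}_m$-factor. In this way, all the $m$-cycles in \eqref{eq:dec} are arranged into $2n$ factors.

One of these factors is $\widehat{P}_2\cup\widehat{P}_3=(\infty_-,P_2)\cup(\infty_+,P_3)$. Together with the two remaining terms of \eqref{eq:dec}, namely $M$ and $(\infty_-,\infty_+)$, it forms $D_{2m}$. By Proposition \ref{prop}, this digraph splits into two $\vec{C}_m$-factors. These two and the other $2n-1$ factors form a $\vec{C}_m$-factorization of $K^*_{2m}$.
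\end{proof}

\end{document}
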